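\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\GFT}{\operatorname{GFT}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\title{Bilateral Guarantees in Matching Markets:\\ A Short Proof of the Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Qin, and Wang proved that any bound on gains from trade plus a multiple
of revenue that holds in all finite bilateral instances also holds in all
finite downward-closed matching markets. We give a short, self-contained
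proof. Its central step takes the coordinatewise minimum of finitely many
bilateral rules. The proof leaves the priors unchanged and uses no recursive
construction, explicit constant, or worst-case instance. It also allows a
different factor on each edge, for arbitrary sellers. We deduce the lossless
transfer of second-best guarantees to independent Borel priors with finite
first-best gains.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
One seller can supply an item at cost $c$, and one buyer would obtain value
$v$ from it. This is \emph{bilateral trade}, and a sale produces \emph{gains
from trade} equal to $v-c$. A \emph{matching market} has finitely many such
agents. A bipartite graph lists the pairs that may trade, and a nonempty
family $\cF$ of its matchings lists the sets of trades that may occur
together. We always assume that $\cF$ is \emph{downward-closed}: subsets of
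members are members. The \emph{first best} $\FB$ is the expected total gain
when the best member of $\cF$ is chosen at every profile.

Values and costs are private \emph{types}, drawn independently from public
priors. A mechanism collects reports, draws a matching from $\cF$, and
charges each agent a payment of either sign. It is Bayesian incentive
compatible (BIC) if no type gains in expectation by misreporting against
truthful opponents. It is interim individually rational (IIR) if every
truthful type has nonnegative expected utility. Write $\GFT$ for its expected
gains and $\Rev$ for the expected sum of the payments it receives. The
\emph{second best} $\SB$ is the supremum of $\GFT$ over BIC, IIR mechanisms
with $\Rev\ge0$. It can be smaller than $\FB$ with just two
agents~\cite{MS83}.

Liu, Qin, and Wang~\cite{LQW26} showed that the worst case over matching
markets is no worse than the bilateral one. Their proof rebuilds each
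seller's prior and recursively constructs a nested family of allocation
rules. One can also reach their theorem by computing both worst cases
exactly, as Bei, Li, Wu, and Zhou do~\cite{BLWZ26}. We ask for less machinery:
\begin{quote}
Can a bilateral guarantee be carried to a market directly, without altering
the priors and without finding the worst case?
\end{quote}
It can. Beyond the textbook payment and ironing formulas, which we reprove,
the transfer needs only the minimax theorem and one coordinatewise minimum.

\subsection{Main Results}
For a multiplier $\alpha\ge0$, let
\[
 V_\alpha=\sup\{\GFT+\alpha\Rev\},
\]
where the supremum is over all BIC, IIR mechanisms, whatever their revenue.
Our goal is the following statement, which is Theorem~1.1 of~\cite{LQW26}.

\begin{theorem}[Bilateral-to-Matching Reduction]\label{thm:main}
Let $\alpha,\beta\ge0$, and suppose that $V_\alpha\ge\beta\FB$ in all
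bilateral instances with independent finite priors. Then
$V_\alpha\ge\beta\FB$ in all downward-closed matching markets with
independent finite priors.
\end{theorem}

The same proof gives a sharper form. Fix an order on $\cF$, and let $M^*$ be
the first matching in this order that maximizes the gains at the given
profile. For an edge $e=(i,j)$ put $\FB_e=\E[(v_i-c_j)\1\{e\in M^*\}]$, so
that $\FB=\sum_e\FB_e$. Call $\beta\ge0$ \emph{valid for $e$} if
$V_\alpha\ge\beta\FB$ in every bilateral instance of the following kind. The
buyer has the support of $v_i$, with arbitrary positive probabilities. The
seller has the prior of $c_j$ conditioned on $c_j\le s$, for some support
point $s$.

\begin{theorem}[Edgewise Reduction]\label{thm:edge}
Fix $\alpha\ge0$ and a downward-closed matching market with independent
finite priors. If $\beta_e$ is valid for $e$ for each edge $e$, then
$V_\alpha\ge\sum_e\beta_e\FB_e$.
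\end{theorem}

Theorem~\ref{thm:main} is the case $\beta_e=\beta$. The instances in the
definition of validity have no more types than $i$ and $j$ do. Hence
bilateral bounds under support-size restrictions transfer as well, such as
the bound for binary buyers in~\cite[Theorem~1.4]{LQW26}. We also recover the
transfer of second-best guarantees in~\cite[Corollary~1.2]{LQW26}.

\begin{corollary}[Second-Best Bounds]\label{cor:sb}
Let $\gamma\ge0$, and suppose that $\SB\ge\gamma\FB$ in all bilateral
instances with independent finite priors. Then $\SB\ge\gamma\FB$ in all
downward-closed matching markets with independent Borel priors and
$\FB<\infty$.
\end{corollary}
\begin{proof}
With finite priors, $\SB$ is the value of a feasible, bounded linear program
in the lotteries and payments. Dualizing its constraint $\Rev\ge0$ gives
$\SB=\min_{\alpha\ge0}V_\alpha$. So the premise of Theorem~\ref{thm:main}
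holds with $\beta=\gamma$ at every $\alpha$, and its conclusion gives
$\SB\ge\gamma\FB$ in finite markets. Appendix~\ref{app:borel} passes to Borel
priors.
\end{proof}

The best admissible value is $\gamma=1/2$, by~\cite{LQRW26}. We do not
reprove that value or the restricted constants of~\cite{LQW26}, and our
proofs do not use them.

\subsection{Technical Overview}
Fix an edge and the types of all other agents. At each buyer value, first
best uses the edge for an initial segment of seller costs, called a
\emph{cap}. The cap grows with the buyer's value. If the cap were constant,
the bilateral premise and the minimax theorem would give a rule that earns
the required amount from every buyer type separately. The difficulty is to
obtain one rule that respects all the different caps.

We describe a rule by one number for each buyer type, her probability of
trade. A type's contribution depends on her own number and, through her
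information rent, on the numbers of lower types. Reducing the latter can only
help. So each type takes the least number assigned to her by the rule of her
own cap or of any larger cap. Under this choice, the lower types trade no
more than in the rule she has copied, and she inherits its guarantee.

For this to work, the cost of buying with a given probability must not depend
on the cap. We therefore price every cap by the ironed cost curve of the
seller's full prior. The market mechanism attains this curve by redrawing
each seller's quantile within her ironing interval before it computes first
best. The redrawn costs have the original distribution, so the benchmark is
unchanged.

\subsection{Related Work}
Table~\ref{tab:comparison} compares the proofs of Theorem~\ref{thm:main}.
All three use the payment formulas and account for first best edge by edge.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.14\linewidth}
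>{\raggedright\arraybackslash}p{.50\linewidth}
>{\raggedright\arraybackslash}p{.28\linewidth}@{}}
\toprule
Proof & Further Ingredients & Bilateral Premise\\
\midrule
\cite{LQW26} & Ironing; minimax; reconstructed seller costs, with comparisons
of $\FB$ and $V_\alpha$; a greedy recursion, with inductions for feasibility
and nesting; a rent correction & Reweighted buyers and caps of the
reconstructed sellers\\
\addlinespace
Via \cite{BLWZ26} & A coupled random contraction of both agents' ranks; its
evaluation by a Beta integral; an extremal family for each $\alpha$ & Must
include the extremal family\\
\addlinespace
This paper & Ironing; minimax; a coordinatewise minimum & Reweighted buyers
and caps of the given sellers\\
\bottomrule
\end{tabular}
\caption{Three routes to Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

The closest work is~\cite{LQW26}, and we keep its outline. The idea of
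thinning the first-best matching, with a bilateral problem for each cap, is
due to Babaioff, Rubinstein, Tan, and Wang~\cite{BRTW26}. The use of minimax
to obtain a bound for each buyer type comes from Liu, Qin, Ren, and
Wang~\cite{LQRW26} and from~\cite{LQW26}. The greedy recursion
in~\cite{LQW26} already exploits the fact that less trade at low types means
less rent at high types. Ironing is due to Myerson~\cite{Mye81}, and
resampling within intervals is a device of Hartline and Lucier~\cite{HL10}.
Our contributions are the minimum in Lemma~\ref{lem:min} and the use of one
cost curve for all caps. Together they replace Theorem~3.3 and
Proposition~3.4 of~\cite{LQW26}, including the four regularization lemmas in
its Appendix~A.3. They also remove the seller regularity assumed for the
edgewise bound $\sum_e\beta_e\FB_e$ in its Appendix~C.2.

Bei, Li, Wu, and Zhou~\cite{BLWZ26} prove
$V_\alpha\ge\beta^*_\alpha\FB$ in matching markets, where
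$\beta^*_\alpha=(1+\alpha)/\mathrm B\bigl(\frac1{1+\alpha},\frac1{1+\alpha}\bigr)$
and $\mathrm B$ is the Beta function. They also show that $\beta^*_\alpha$ is
optimal bilaterally. These two results together imply
Theorem~\ref{thm:main}, since its premise forces $\beta\le\beta^*_\alpha$.
That route identifies the constant, which ours does not, but it cannot
transfer a better factor from a restricted class. Bergemann, Cai, Wang, Wu,
and Xu~\cite{BCWWX26} obtain the factor $1/2$ for additive multidimensional
types, using dual flows and coupled Markov chains.

\paragraph{Organization.}
Section~\ref{sec:prelim} proves the two standard facts about a single agent.
Section~\ref{sec:reduction} proves Theorems~\ref{thm:main}
and~\ref{thm:edge}, and Section~\ref{sec:conclusion} concludes.
Appendix~\ref{app:borel} treats Borel priors.

\section{Preliminaries}\label{sec:prelim}
We fix $\alpha\ge0$ and omit an agent's index when she is clear from context.
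A buyer has values $b_1<\dots<b_n$ with probabilities $g_\ell>0$. A seller
has costs $s_1<\dots<s_m$ with probabilities $f_k>0$, and
$F_k=\sum_{h\le k}f_h$, with $F_0=0$. An agent's utility is her value, or
minus her cost, times her probability of trade, less her payment. Let
$Q_\ell$ and $Y_k$ be the probabilities of trade after the reports $b_\ell$
and $s_k$, against truthful opponents. Set $Q_0=Y_{m+1}=0$.

\begin{lemma}[Payments]\label{lem:pay}
In a BIC, IIR mechanism, $Q_\ell$ is nondecreasing and $Y_k$ is
nonincreasing. In expectation,
\begin{equation}\label{eq:pay}
 b_\ell\text{ pays at most }\sum_{t\le\ell}(Q_t-Q_{t-1})b_t,
 \qquad
 s_k\text{ receives at least }\sum_{h\ge k}(Y_h-Y_{h+1})s_h.
\end{equation}
Conversely, if all $Q$ and $Y$ are monotone in this way, then charging and
paying exactly these amounts is BIC and IIR.
\end{lemma}
\begin{proof}
Adding the incentive constraints between two buyer types gives monotonicity.
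Let $T_\ell$ be the expected payment of $b_\ell$, and let $T_0=0$. Then
$T_t-T_{t-1}\le(Q_t-Q_{t-1})b_t$, by IIR for $t=1$ and by BIC for $t>1$.
Summing gives the bound. If the bounds are equalities, a buyer with value $b$
who reports $b_\ell$ has utility
\begin{equation}\label{eq:utility}
 \sum_{t\le\ell}(Q_t-Q_{t-1})(b-b_t).
\end{equation}
For $b$ in the support, the truthful report collects exactly the terms with
$b_t\le b$, so it is optimal and has nonnegative utility. A seller of cost
$c$ has the utility of a buyer of value $-c$, so the same argument covers
sellers.
\end{proof}

We use~\eqref{eq:pay} to split the objective among the agents. Define the
linear functions
\[
 B_\ell(Q)=(1+\alpha)b_\ell Q_\ell-\alpha\sum_{t<\ell}(b_{t+1}-b_t)Q_t,
 \qquad
 S(Y)=\sum_{k=1}^m(Y_k-Y_{k+1})P_k,
\]
where $P_k=\sum_{h\le k}f_h(s_h+\alpha s_k)$ and $P_0=0$. Under the payments
in~\eqref{eq:pay}, summation by parts shows that $B_\ell(Q)$ is the value
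obtained by type $b_\ell$ plus $\alpha$ times her payment. Likewise, $S(Y)$
is the seller's expected cost plus $\alpha$ times her expected receipt. Thus
every BIC, IIR mechanism satisfies
\begin{equation}\label{eq:objective}
 \GFT+\alpha\Rev\le\sum_{\text{buyers}}\ \sum_\ell g_\ell B_\ell(Q)
   -\sum_{\text{sellers}}S(Y),
\end{equation}
with equality for the payments in~\eqref{eq:pay}.

Let $\Phi$ be the lower convex hull of the points $(F_k,P_k)$, $0\le k\le m$,
viewed as a function on $[0,1]$. Call $k$ a \emph{contact} if
$\Phi(F_k)=P_k$. The indices $0$ and $m$ are contacts, and $\Phi$ is affine
between consecutive contacts. A seller who reports $s_k$ is given a random
\emph{rank} $w$, uniform on $(F_a,F_{a'}]$, where $a<k\le a'$ and $a,a'$ are
consecutive contacts. The reports that share this interval have total
probability $F_{a'}-F_a$, so a truthful seller's rank is uniform on $(0,1]$.
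The next lemma identifies $\Phi(u)$ as the least cost of buying with
probability $u$.

\begin{lemma}[Ironing]\label{lem:iron}\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item For $u\in[0,1]$, the vector $Y^u_k=\Pr[w\le u\mid\text{report }s_k]$ is
nonincreasing, and $S(Y^u)=\Phi(u)$.
\item Let $x_{k\ell}\in[0,1]$ and $\lambda_\ell\ge0$. If
$Y_k=\sum_\ell\lambda_\ell x_{k\ell}$ is nonincreasing, then
$S(Y)\ge\sum_\ell\lambda_\ell\,\Phi\bigl(\sum_kf_kx_{k\ell}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $u=(1-\theta)F_a+\theta F_{a'}$ with consecutive contacts
$a<a'$ and $\theta\in[0,1]$. Then
$Y^u_k=(1-\theta)\1\{k\le a\}+\theta\1\{k\le a'\}$. This is nonincreasing,
and $S(Y^u)=(1-\theta)P_a+\theta P_{a'}=\Phi(u)$.

For (ii), let $d_k$ be the slope of $\Phi$ on $[F_{k-1},F_k]$. Since
$Y_k\ge Y_{k+1}$ and $P_k\ge\Phi(F_k)$,
\[
 S(Y)\ge\sum_k(Y_k-Y_{k+1})\Phi(F_k)=\sum_kf_kd_kY_k
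 =\sum_\ell\lambda_\ell\sum_kf_kd_kx_{k\ell}.
\]
The slopes are nondecreasing. For a given total $u=\sum_kf_kx_{k\ell}$, the
inner sum is therefore least when the smallest indices are filled first, and
then it equals $\Phi(u)$.
\end{proof}

\section{The Bilateral-to-Matching Reduction}\label{sec:reduction}
A \emph{local rule} for an edge is a vector $\mu$ with
$0\le\mu_1\le\dots\le\mu_n\le1$. It lets buyer type $b_\ell$ trade when the
seller's rank is at most $\mu_\ell$. The \emph{contribution} of that type is
\begin{equation}\label{eq:C}
 C_\ell(\mu)=(1+\alpha)b_\ell\mu_\ell-\Phi(\mu_\ell)
   -\alpha\sum_{t<\ell}(b_{t+1}-b_t)\mu_t
 =B_\ell(\mu)-\Phi(\mu_\ell).
\end{equation}
We first show that contributions add up over the market. We then find local
rules whose contributions are large enough.

\subsection{Composing the Local Rules}
Suppose that $e=(i,j)\in M^*$, and raise $v_i$ or lower $c_j$ by $\delta>0$.
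The gains of $M^*$ rise by $\delta$, and those of any other matching rise by
at most $\delta$. So $M^*$ remains a maximizer, no new maximizer appears, and
$M^*$ is still selected. Consequently, for each profile $\omega$ of the
agents other than $i$ and $j$, there are integers
$0\le r^{e,\omega}_1\le\dots\le r^{e,\omega}_n\le m$ such that
\begin{equation}\label{eq:caps}
 e\in M^*(b_\ell,s_k,\omega)\quad\Longleftrightarrow\quad
 k\le r^{e,\omega}_\ell.
\end{equation}
These are the caps. Local rules that stay below them can be run
simultaneously.

\begin{lemma}[Composition]\label{lem:compose}
For each $e$ and $\omega$, let $\mu^{e,\omega}$ be a local rule with
$\mu^{e,\omega}_\ell\le F_{r^{e,\omega}_\ell}$ for all $\ell$. Then
\[
 V_\alpha\ge\sum_e\E_\omega\Bigl[\sum_\ell g_\ell\,
   C_\ell(\mu^{e,\omega})\Bigr].
\]
\end{lemma}
\begin{proof}
Draw the sellers' ranks $w_j$ independently, given their reports. Give seller
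$j$ the \emph{proxy cost} $\hat c_j=s_k$, where $w_j\in(F_{k-1},F_k]$. For
each edge $e=(i,j)$, let $b_\ell$ be the report of $i$, and let $\omega$
consist of the other buyers' reports and the other sellers' proxy costs.
Trade on $e$ exactly when $w_j\le\mu^{e,\omega}_\ell$.

A trade on $e$ implies $w_j\le F_{r^{e,\omega}_\ell}$. By~\eqref{eq:caps},
$e$ then belongs to the matching $M^*$ of the buyers' reports and the proxy
costs. The trades thus form a subset of one feasible matching, so they are
feasible.

For truthful sellers the ranks are uniform, and each $\hat c_j$ has the law
of $c_j$. Hence, when the agents outside $e$ are truthful, $\omega$ has its
prior distribution and is independent of the reports of $i$ and $j$ and of
$w_j$. Since an agent trades on at most one edge, the vectors of trade
probabilities of buyer $i$ and seller $j$ are
\[
 Q=\sum_{e\ni i}\E_\omega\bigl[\mu^{e,\omega}\bigr],
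 \qquad
 Y=\sum_{e\ni j}\E_\omega\Bigl[\sum_\ell g_\ell\,
   Y^{\mu^{e,\omega}_\ell}\Bigr].
\]
Both are monotone, by the definition of a local rule and
Lemma~\ref{lem:iron}(i). The payments in~\eqref{eq:pay} therefore give a BIC,
IIR mechanism with equality in~\eqref{eq:objective}. Substituting $Q$ and
$Y$, and using linearity and $S(Y^u)=\Phi(u)$, gives the stated sum.
\end{proof}

\subsection{Constructing the Local Rules}
Fix an edge and a factor $\beta$ that is valid for it. The first-best gains
of type $b_\ell$ against the $r$ lowest costs are
\[
 H_\ell(r)=\sum_{k\le r}f_k\max\{b_\ell-s_k,0\},
\]
which is nondecreasing in $r$. We use the minimax theorem~\cite{Sio58} in the
following form. Let $h_1,\dots,h_n$ be continuous concave functions on a
nonempty compact convex set $K\subseteq\mathbb R^n$. If
$\max_K\sum_\ell\lambda_\ell h_\ell\ge0$ for every probability vector
$\lambda$, then some point of $K$ has $h_\ell\ge0$ for all $\ell$. This
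settles the case in which all buyer types have the same cap.

\begin{lemma}[A Constant Cap]\label{lem:constant}
For each $r\in\{0,\dots,m\}$ there is a local rule $\mu^r$ with
$\mu^r_\ell\le F_r$ and $C_\ell(\mu^r)\ge\beta H_\ell(r)$ for all $\ell$.
\end{lemma}
\begin{proof}
Take $\mu^0=0$. For $r\ge1$, let $K$ be the set of local rules bounded by
$F_r$. Give the buyer any positive probability vector $\lambda$, and
condition the seller on her $r$ lowest costs. This bilateral instance has
$F_r\FB=\sum_\ell\lambda_\ell H_\ell(r)$.

Consider a BIC, IIR mechanism for it that trades with probability $x_{k\ell}$
at $(b_\ell,s_k)$, and put $x_{k\ell}=0$ for $k>r$. By Lemma~\ref{lem:pay},
the vector $\mu_\ell=\sum_kf_kx_{k\ell}=F_rQ_\ell$ lies in $K$, and
$Y_k=\sum_\ell\lambda_\ell x_{k\ell}$ is nonincreasing on $\{1,\dots,m\}$.
Conditioning divides $P_1,\dots,P_r$ by $F_r$. With $S$ and $\Phi$ still
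referring to the full prior, \eqref{eq:objective} and
Lemma~\ref{lem:iron}(ii) therefore give
\[
 F_r(\GFT+\alpha\Rev)\le\sum_\ell\lambda_\ell B_\ell(\mu)-S(Y)
 \le\sum_\ell\lambda_\ell C_\ell(\mu).
\]
Take the supremum over mechanisms. Because $\beta$ is valid,
\[
 \max_{\mu\in K}\sum_\ell\lambda_\ell
   \bigl(C_\ell(\mu)-\beta H_\ell(r)\bigr)\ge0.
\]
The left side is continuous in $\lambda$, so zero probabilities may be
allowed. Each $C_\ell$ is continuous and concave, and the minimax theorem
gives $\mu^r$.
\end{proof}

The rules $\mu^0,\dots,\mu^m$ may be unrelated to one another. The next
lemma, which is the main step, shows that this does not matter.

\begin{lemma}[Growing Caps]\label{lem:min}
Given integers $0\le r_1\le\dots\le r_n\le m$, define
\[
 \mu_\ell=\min_{r\ge r_\ell}\mu^r_\ell.
\]
Then $\mu$ is a local rule with $\mu_\ell\le F_{r_\ell}$ and
$C_\ell(\mu)\ge\beta H_\ell(r_\ell)$ for all $\ell$.
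\end{lemma}
\begin{proof}
First, $0\le\mu_\ell\le\mu^{r_\ell}_\ell\le F_{r_\ell}$. Now fix $\ell$ and
choose $r\ge r_\ell$ with $\mu_\ell=\mu^r_\ell$. For $t<\ell$ we have
$r\ge r_t$, and so
\[
 \mu_t\le\mu^r_t\le\mu^r_\ell=\mu_\ell.
\]
Thus $\mu$ is nondecreasing. It also agrees with $\mu^r$ at $\ell$ and is at
most $\mu^r$ at every $t<\ell$. By~\eqref{eq:C},
\[
 C_\ell(\mu)\ge C_\ell(\mu^r)\ge\beta H_\ell(r)\ge\beta H_\ell(r_\ell).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:edge} and~\ref{thm:main}]
For each $e$ and $\omega$, apply Lemma~\ref{lem:min} with the factor
$\beta_e$ and the caps in~\eqref{eq:caps}. Lemma~\ref{lem:compose} then gives
\[
 V_\alpha\ge\sum_e\beta_e\,\E_\omega\Bigl[\sum_\ell g_\ell\,
   H_\ell(r^{e,\omega}_\ell)\Bigr]\ge\sum_e\beta_e\FB_e,
\]
where the last inequality is~\eqref{eq:caps} together with independence.
Under the premise of Theorem~\ref{thm:main}, $\beta$ is valid for every edge,
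and the right side becomes $\beta\FB$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The reduction comes from two monotonicity properties. First-best caps grow
with the buyer's value, and a type's contribution does not fall when lower
types trade less. A coordinatewise minimum turns these properties into one
rule for each edge and each profile of the other agents.

The minimum relies on describing a type's allocation by a single number. Does
a comparable reduction hold for multidimensional types, where
\cite{BCWWX26} establishes the universal factor but allocations are only
partially ordered?

\paragraph{AI Disclosure.}
This paper, including its proofs, was written by the AI system Claude. It has
not been refereed.

\begin{thebibliography}{BCWWX26}
\bibitem[BCWWX26]{BCWWX26}
D.~Bergemann, Y.~Cai, K.~Wang, J.~Wu, and R.~Xu.
Second-best trade is half efficient in multidimensional markets.
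arXiv:2611.14489, 2026.

\bibitem[BLWZ26]{BLWZ26}
X.~Bei, B.~Li, W.~Wu, and S.~Zhou.
Second-best gains from trade in matching markets.
arXiv:2609.18724, 2026.

\bibitem[BRTW26]{BRTW26}
M.~Babaioff, A.~Rubinstein, X.~Tan, and K.~Wang.
Approximating gains-from-trade in matching markets.
arXiv:2604.00129, 2026.

\bibitem[HL10]{HL10}
J.~D. Hartline and B.~Lucier.
Bayesian algorithmic mechanism design.
In \emph{STOC}, 2010. arXiv:0909.4756.

\bibitem[LQRW26]{LQRW26}
Z.~Liu, Y.~Qin, Z.~Ren, and Z.~Wang.
Second-best bilateral trade is $1/2$ efficient.
arXiv:2606.03849, 2026.

\bibitem[LQW26]{LQW26}
Z.~Liu, Y.~Qin, and Z.~Wang.
From bilateral trade to matching markets: Sharp gains from trade.
arXiv:2609.30702, 2026.

\bibitem[MS83]{MS83}
R.~B. Myerson and M.~A. Satterthwaite.
Efficient mechanisms for bilateral trading.
\emph{Journal of Economic Theory}, 29(2):265--281, 1983.

\bibitem[Mye81]{Mye81}
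R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Sio58]{Sio58}
M.~Sion.
On general minimax theorems.
\emph{Pacific Journal of Mathematics}, 8(1):171--176, 1958.
\end{thebibliography}

\appendix
\section{Extension to Borel Priors}\label{app:borel}
This appendix is needed only for Corollary~\ref{cor:sb}. Types and reports
are now arbitrary real numbers, and mechanisms must have integrable payments
and truthful utilities. We round values down and costs up, as
in~\cite{LQRW26,BLWZ26,LQW26}. Unbounded tails are handled by leaving the
affected agents out of the market.

\begin{proof}[Completion of the proof of Corollary~\ref{cor:sb}]
Fix an integer $N\ge1$ and the grid $2^{-N}\mathbb Z\cap[-N,N]$. For each
agent, keep the grid points that occur with positive probability when her
type is rounded to the grid, downward for a buyer and upward for a seller.
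Round her report in the same direction to the nearest kept point, and call
her \emph{absent} if there is none. For a truthful agent this agrees almost
surely with rounding to the full grid.

Condition on the set $A$ of agents who are present. Their rounded types are
independent with finite priors, and the feasible matchings within $A$ form a
downward-closed family. By the finite case, this market has a BIC, IIR
mechanism with $\Rev\ge0$ that obtains a $\gamma$ fraction of its first best.
Replace its payments by those in~\eqref{eq:pay}, which cannot lower the
revenue. Run this mechanism on the rounded reports. Absent agents neither
trade nor pay.

To check incentives, fix a buyer with any real value $b$, and condition on
which other agents are present. Each of her reports yields either zero or a
sum of the form~\eqref{eq:utility}. Reporting $b$ collects exactly the terms
with $b_t\le b$, so it is optimal and has nonnegative utility. Sellers are
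symmetric. The combined mechanism is therefore BIC and IIR, with $\Rev\ge0$.

Payments take finitely many values. Let $W$ be the first-best gains at the
true profile. A trade on $(i,j)$ requires $v_i\ge-N$ and $c_j\le N$, and
$v_i-c_j\le W$ because the single edge is feasible. Hence
$|v_i|,|c_j|\le N+W$ on every trade. Since $\E W=\FB<\infty$, truthful
utilities are integrable.

Each trade has true gains at least as large as its rounded gains. Thus
$\SB\ge\gamma\,\E W_N$, where $W_N\ge0$ is the first-best gains of the
rounded types of the agents present. The grids are nested and their union is
dense in $\mathbb R$, so $W_N\uparrow W$ almost surely. Monotone convergence
gives $\SB\ge\gamma\FB$.
\end{proof}

\end{document}
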